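\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\s}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\overline{\mathcal A}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bd}{\mathbf d}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ep}{\varepsilon}
\newcommand{\In}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\udim}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
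\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\E}{E}

\begin{document}
\title[$H$-based quivers with potentials of arbitrary degree]{$H$-based quivers with potentials of arbitrary degree and generic bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $H$-based quiver with potential, as defined by Lin, has a loop of nilpotency degree $d_i$ at each vertex $i$. Its representations are known to describe the $\mathbf g$-vectors and $F$-polynomials of a skew-symmetric generalized cluster algebra when all $d_i\le2$ and the Jacobian algebra is finite-dimensional and locally free. We remove these assumptions. General representations turn out to be locally free for every potential. We define $F$-polynomials in all degrees by counting submodules together with flags adapted to the loops, and derive their mutation rule from an identity on chains of lattices. As an application, we obtain a generic character for every skew-symmetric generalized cluster algebra. Its values include all cluster monomials, and they form a basis of the upper generalized cluster algebra when the seed is injective-reachable and of full rank.
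\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Derksen, Weyman and Zelevinsky \cite{DWZ1,DWZ2} described the $\mathbf g$-vectors and $F$-polynomials of every skew-symmetric cluster algebra by representations of a quiver with potential (QP). In the generalized cluster algebras of Chekhov and Shapiro \cite{CS}, the exchange binomial at a vertex $i$ is replaced by a polynomial
\begin{equation}\label{eq:P}
P_i(y)=\sum_{s=0}^{d_i}z_{i,s}y^s=\prod_{s=1}^{d_i}(1+\zeta_{i,s}y),\qquad z_{i,0}=z_{i,d_i}=1.
\end{equation}
To treat them, Lin \cite{Lin} introduced $H$-based QPs $(Q,\bd,\s)$. Each vertex carries a loop $\ep_i$ with $\ep_i^{d_i}=0$, and the Jacobian algebra $\cP$ is defined by the derivatives of $\s$ along the other arrows. Lin obtained a mutation rule for $F$-polynomials, an interpretation of $\mathbf g$-vectors and $F$-polynomials, and a generic character, under two assumptions:
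\begin{itemize}
\item[(a)] the mutation degrees are at most $2$;
\item[(b)] $\cP$ is finite-dimensional and \textbf{locally free}, that is, free over each $H_i=\C[\ep_i]/(\ep_i^{d_i})$ at the vertex $i$.
\end{itemize}
Assumption (b) may fail for every potential on a given quiver. Indeed, killing the loops turns $\cP$ into an ordinary Jacobian algebra, and Chang and Tang \cite{CT} found quivers on which all such algebras are infinite-dimensional.

In this paper we remove both assumptions. By a \textbf{general representation} we mean a general point of a strongly reduced component (Section \ref{sec:general}). For finite-dimensional $\cP$ this is the notion used in \cite{Lin}.

\begin{thm}[Theorem \ref{thm:free}]
For every $H$-based QP, general representations and modules without self-extensions are locally free. In particular, a finite-dimensional Jacobian algebra is always locally free.
\end{thm}

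For $d_i=2$, the $F$-polynomial of \cite{Lin} weights a submodule by Chebyshev polynomials that record the Jordan type of $\phi_i=\partial_{\ep_i}\s$. In higher degree we replace the Jordan type by a variety of flags.

\begin{defn}[Definition \ref{def:F}]
For a module $M$, let $\Fl_{\mathbf e}(M)$ be the variety of submodules $N\subseteq M$ with flags $0=N_i^0\subseteq\dots\subseteq N_i^{d_i}=N_i$ such that
$$\ep_iN_i^s\subseteq N_i^{s-1},\qquad \phi_iN_i^s\subseteq N_i^s,\qquad \dim N_i^s/N_i^{s-1}=e_{i,s}.$$
The \textbf{$F$-polynomial} of $M$ is $F_M=\sum_{\mathbf e}\chi(\Fl_{\mathbf e}(M))\prod_{i,s}(\zeta_{i,s}y_i)^{e_{i,s}}$.
\end{defn}

This is a polynomial in the $y_i$ and $z_{i,s}$, and it agrees with Lin's when all $d_i\le2$. Our main result is its mutation rule.

\begin{thm}[Theorems \ref{thm:general} and \ref{thm:F}]
Let $(Q,\bd,\s)$ be any $2$-acyclic $H$-based QP. The mutation at $k$ sends a general representation $M$ of weight $g$ to a general representation $\overline M$ whose weight is the tropical mutation \eqref{eq:trop} of $g$, and
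$$P_k(y_k)^{-[-g_k]_+}F_M(\by,\bz)=P'_k(y'_k)^{-[g_k]_+}F_{\overline M}(\by',\bz').$$
Here $\by'$, $\bz'$ and $P_k'$ are the mutated data \eqref{eq:y}.
\end{thm}

Nondegenerate potentials always exist, so the first application is unconditional.

\begin{thm}[Theorem \ref{thm:gF}]
For every skew-symmetric $B$ and every $\bd$, each $\mathbf g$-vector and $F$-polynomial of the generalized cluster algebra is the weight and $F$-polynomial of an indecomposable locally free decorated representation. Any nondegenerate potential may be used.
\end{thm}

The second application concerns the generic characters $C(g)=\bx^gF_M(\hat\by,\bz)$, where $M$ is general of weight $g$. We allow frozen variables, encoded by an extension $\widetilde B$ of the $n\times n$ matrix $B$.

\begin{thm}[Theorems \ref{thm:char}, \ref{thm:basis} and \ref{thm:norank}]\label{thm:introbasis}
For every skew-symmetric $B$, every $\bd$ and every nondegenerate potential, the generic characters lie in the upper generalized cluster algebra $\cA$ and include all cluster monomials. Moreover:
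\begin{enumerate}
\item They are linearly independent if $\widetilde Be\neq0$ for all nonzero $e\in\N^n$.
\item They form a basis of $\cA$ if $\widetilde B$ has rank $n$ and $(B,\bd)$ is injective-reachable.
\item They are linearly independent over $\Z[\bz]$, for every $\widetilde B$, if $(B,\bd)$ is injective-reachable.
\end{enumerate}
\end{thm}

In \cite{Lin}, independence is obtained under (a), (b) and full rank of $B$, and spanning is not addressed. Reachability cannot be dropped from (2), see Remark \ref{rmk:markov}. We do not know whether independence holds when the hypotheses of (1) and (3) both fail, even for $\bd=(1,\dots,1)$. We do not treat skew-symmetrizable $B$.

We now describe the related work and what we take from it. From \cite{Lin} we use only the mutation theory of potentials (Theorem \ref{thm:lin}). Fibering a Grassmannian over the data away from $k$ is the method of \cite{DWZ2}. Our flags are of Spaltenstein type \cite{Spa}, and the operator $\Phi$ of Lemma \ref{lem:lattice} is Eisenbud's \cite{Eis}. For ordinary QPs, generic characters were studied in \cite{GLS,Pla,CLS}, their mutation without finiteness assumptions in \cite{GLFS}, and the basis theorem is due to Qin \cite{Qin}. We adapt the arguments of the last two papers. Labardini-Fragoso and Mou \cite{LM} proved local freeness of $\tau$-rigid modules for gentle algebras of orbifolds. Fei \cite{Fei} recently constructed characters and bases for ordinary skew-symmetrizable cluster algebras from traces of monodromy. His exchange relations are binomial; the specialization $P_i=1+y^{d_i}$ is the common ground with our setting. Finally, a generalized seed can be unfolded to an ordinary one on a larger quiver (compare \cite{RW}). This expresses its $F$-polynomials through representations of that larger quiver, rather than of the $H$-based QP. We use unfolding only for part (3) of Theorem \ref{thm:introbasis}.

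The paper is arranged in the following way. Section \ref{sec:QP} recalls $H$-based QPs and describes their modules near a vertex. Section \ref{sec:general} proves local freeness. Section \ref{sec:mut} constructs the mutation of representations, and Section \ref{sec:F} proves the rule for $F$-polynomials. The applications are in Section \ref{sec:app}.

\section{$H$-based Quivers with Potentials}\label{sec:QP}
\subsection{Potentials and their mutations}
We work over $\C$, compose paths from right to left, and write $[c]_+=\max(c,0)$. Let $Q$ be a finite quiver without loops on $\{1,\dots,n\}$, and let $\bd=(d_i)$ be positive integers. Adding a loop $\ep_i$ at each vertex gives a quiver $Q^+$. Let $T$ be its complete path algebra modulo the closed ideal generated by the $\ep_i^{d_i}$, and let $\mathfrak m$ be the closed ideal generated by the arrows of $Q^+$. Then $T$ contains $H=\prod_iH_i$.

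A \textbf{potential} is a possibly infinite combination $\s\in T$ of cycles, each containing an arrow of $Q$, taken up to cyclic equivalence. The \textbf{Jacobian algebra} $\cP$ of the \textbf{$H$-based QP} $(Q,\bd,\s)$ is $T$ modulo the closed ideal generated by the cyclic derivatives $\partial_c\s$ for $c\in Q_1$. A \textbf{right-equivalence} is a continuous isomorphism of the algebras $T$ that fixes $H$ and matches the potentials. The QP is \textbf{reduced} if $\s$ has no term $cc'$ with $c,c'\in Q_1$. It is \textbf{trivial} if $Q_1$ consists of distinct arrows $c_j,c_j'$ and $\s=\sum c_jc_j'$. A \textbf{module} is always finite-dimensional and annihilated by a power of $\mathfrak m$. It is \textbf{locally free} if each $M_i$ is free over $H_i$.

Suppose that $Q$ is $2$-acyclic, and put $b_{ij}=\#\{j\to i\}-\#\{i\to j\}$. Fix a vertex $k$ and write $d=d_k$, $\ep=\ep_k$. The letters $a$ and $b$ will denote arrows of $Q$ ending and starting at $k$, respectively. The \textbf{premutation} $(\widetilde Q,\bd,\widetilde\s)$ replaces them by reversed arrows $a^\star,b^\star$, adds arrows $[b\ep^la]$ for $0\le l<d$, and has potential
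$$\widetilde\s=[\s]+\sum_{a,b,l}[b\ep^la]\,a^\star\ep^{d-1-l}b^\star .$$
Here $[\s]$ is obtained by rotating the cycles of $\s$ so that none starts at $k$, and bracketing each passage through $k$. We denote its Jacobian algebra by $\widetilde\cP$.

\begin{thm}[{\cite[Sections 2, 3 and 5]{Lin}}]\label{thm:lin}
\begin{enumerate}
\item Every $H$-based QP is right-equivalent to the direct sum of a trivial one and a reduced one. The reduced part is unique up to right-equivalence and has the same Jacobian algebra.
\item The reduced part $\mu_k(Q,\bd,\s)$ of the premutation is well defined on right-equivalence classes, and $\mu_k$ is an involution. If the new quiver is $2$-acyclic, its matrix is
\begin{equation}\label{eq:B}
b'_{ij}=\begin{cases}-b_{ij}&k\in\{i,j\},\\ b_{ij}+d_k\big([b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+\big)&\text{otherwise}.\end{cases}
\end{equation}
\item Every $2$-acyclic $(Q,\bd)$ has a \textbf{nondegenerate} potential, that is, one whose iterated mutations are all $2$-acyclic.
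\end{enumerate}
\end{thm}

\subsection{Derivatives along the loops}
Lift $\s$ to the complete path algebra of $Q^+$, and let $\phi_i\in e_i\cP e_i$ be the class of $\partial_{\ep_i}\s$.

\begin{lem}\label{lem:phi}
On every module, $\phi_i$ is nilpotent and commutes with $\ep_i$. A change of lift, a right-equivalence, or the deletion of a trivial summand changes $\phi_i$ by an element of the form $\sum_{l=0}^{d_i-1}\ep_i^l\,c\,\ep_i^{d_i-1-l}$ with $c\in e_i\cP e_i$.
\end{lem}
\begin{proof}
We have $\phi_i\in\mathfrak m$, and the identity $\sum_{c\in Q_1^+}[c,\partial_c\s]=0$ gives $[\ep_i,\phi_i]=0$. The difference of two lifts is cyclically equivalent to some $\sum_j\ep_j^{d_j}c_j$, whose derivative has the stated form in $T$. A right-equivalence lifts to a continuous homomorphism $\varphi$ of complete path algebras fixing the loops. By the cyclic chain rule \cite[Lemma 3.9]{DWZ1}, $\partial_{\ep_i}\varphi(\s)-\varphi(\partial_{\ep_i}\s)$ lies in the closed ideal generated by the $\varphi(\partial_c\s)$, $c\in Q_1$. A trivial potential contains no loop.
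\end{proof}

\subsection{Modules near a vertex}
Let $Q$ be $2$-acyclic, and write $H_k=\C[[\varpi]]/(\varpi^d)$, where $\varpi$ acts as $\ep$. Let $\mathcal D$ be the category of finite-dimensional nilpotent representations of $\widetilde Q^+\setminus\{k\}$ satisfying $\ep_i^{d_i}=0$ and $\partial_c[\s]=0$ for all $c\in Q_1$ not incident to $k$. For $D\in\mathcal D$ put
$$U_\In=\bigoplus_aD_{ta},\quad U_\out=\bigoplus_bD_{hb},\quad M_\In=U_\In\otimes H_k,\quad M_\out=U_\out\otimes H_k,$$
and let $r_\In,r_\out$ be the ranks of these free modules. Consider the matrix polynomials
$$\hat\kappa=\sum_l\big([b\ep^la]\big)_{b,a}\varpi^{d-1-l},\qquad \hat\gamma=\sum_l\gamma_l\varpi^l,\qquad \gamma_l=\big(\partial_{[b\ep^la]}[\s]\big)_{a,b}.$$
They induce $H_k$-linear maps $\kappa:M_\In\to M_\out$ and $\gamma:M_\out\to M_\In$.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item A $\cP$-module $M$ amounts to an object $D\in\mathcal D$ and $H_k$-linear maps $M_\In\xrightarrow{\alpha}M_k\xrightarrow{\beta}M_\out$ with
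$$\beta\alpha=\kappa,\qquad\alpha\gamma=0,\qquad\gamma\beta=0.$$
\item A $\widetilde\cP$-module $\overline M$ amounts to an object $D\in\mathcal D$ and $H_k$-linear maps $M_\out\xrightarrow{\bar\alpha}\overline M_k\xrightarrow{\bar\beta}M_\In$ with
$$\bar\beta\bar\alpha=-\gamma,\qquad\bar\alpha\kappa=0,\qquad\kappa\bar\beta=0.$$
\item For $i\ne k$, the operator $\phi_i$ is determined by $D$, in the same way in both cases. If $\eta\in U_\out[[\varpi]]$ lifts $\beta(w)$ and $\xi\in U_\In[[\varpi]]$ lifts $\bar\beta(\bar w)$, then
\begin{equation}\label{eq:phi}
\phi_k(w)=\alpha(\varpi^{-d}\hat\gamma\eta),\qquad \phi_k(\bar w)=\bar\alpha(\varpi^{-d}\hat\kappa\xi).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Assemble the arrows at $k$ into linear maps $a:U_\In\to M_k$ and $b:M_k\to U_\out$. They correspond bijectively to $H_k$-linear maps by
$$\alpha(u\varpi^l)=\ep^lau,\qquad \beta(w)=\sum_jb\ep^jw\,\varpi^{d-1-j}.$$
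The equation $\beta\alpha=\kappa$ says that $[b\ep^la]$ acts as $b\ep^la$. The relations $\partial_b\s=0$ read $\sum_l\ep^la\gamma_l=0$, that is, $\alpha\gamma=0$. The relations $\partial_a\s=0$ read $\sum_l\gamma_lb\ep^l=0$. This is the vanishing of the coefficient of $\varpi^{d-1}$ in $\gamma\beta$, which is equivalent to $\gamma\beta=0$ by $H_k$-linearity. This proves (1).

For $\widetilde\s$ the same computation applies with $\hat\kappa$ in place of $\hat\gamma$. The remaining relations $\partial_{[b\ep^la]}\widetilde\s=0$ read $a^\star\ep^{d-1-l}b^\star=-\gamma_l$, that is, $\bar\beta\bar\alpha=-\gamma$. The entries of $\gamma_l$ are combinations of paths of positive length, since $ta\ne hb$. So in both cases the module is nilpotent when $D$ is. This proves (2).

For $i\neq k$ we have $\partial_{\ep_i}\widetilde\s=\partial_{\ep_i}[\s]$. Since $\alpha\gamma=0$, the first expression in \eqref{eq:phi} does not depend on the lift $\eta$. For $\eta=\sum_jb\ep^jw\,\varpi^{d-1-j}$ it equals $\sum_{j<l}\ep^{l-1-j}a\gamma_lb\ep^jw$, which is $(\partial_\ep\s)w$. The second formula is obtained in the same way.
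\end{proof}

For a map $f$ of free $H_k$-modules, $\rho(f)$ denotes its rank modulo $\varpi$. This is also its rank on the socles. We will often use that free $H_k$-modules are injective.

\section{General Representations}\label{sec:general}
A \textbf{decorated representation} is a pair $\cM=(M,v)$ of a module and a vector $v\in\N^n$. Let $S_i$ be the simple module at $i$. The \textbf{weight} $g$ of $\cM$ (its $\check g$-vector in \cite{Lin}) and its \textbf{$\E$-invariant} are
$$g_i=\dim\Ext^1(S_i,M)-\dim\Hom(S_i,M)+v_i,\qquad \E(\cM)=\dim\Hom(M,M)+g\cdot\udim M.$$
Let $\rep_{\mathbf a}(\cP)$ be the affine variety of modules of dimension vector $\mathbf a$, and put $\codim M=\dim_M\rep_{\mathbf a}(\cP)-\dim\Orb(M)$. For fixed $\mathbf a$ and all large $p$, these data can be computed over the finite-dimensional algebra $\Lambda=\cP/\mathfrak m^p$. We have
\begin{equation}\label{eq:chain}
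\codim M\le\dim\Ext^1(M,M)\le\E(\cM).
\end{equation}
The first inequality is Voigt's lemma. For the second, apply $\Hom(M,-)$ to a minimal injective presentation of $M$ over $\Lambda$. The cokernel has dimension $\E(M,0)$ and contains $\Ext^1(M,M)$.

A \textbf{strongly reduced component} is a pair $(Z,v)$, where $Z$ is an irreducible component of some $\rep_{\mathbf a}(\cP)$ and $\codim M=\E(M,v)$ for general $M\in Z$. Its general points are the \textbf{general representations}, and their common weight is the weight of the component.

\begin{thm}[{\cite[Theorem 1.2]{Pla}, \cite[Section 5]{CLS}}]\label{thm:pla}
Let $\Lambda$ be a finite-dimensional basic algebra with indecomposable injectives $I_1,\dots,I_n$. For each $g\in\Z^n$ it has exactly one strongly reduced component of weight $g$. The general module in this component is the kernel of a general homomorphism $\bigoplus I_i^{[-g_i]_+}\to\bigoplus I_i^{[g_i]_+}$.
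\end{thm}

Applying this to $\cP/\mathfrak m^p$, we see that $\cP$ has at most one strongly reduced component of each weight.

\begin{thm}\label{thm:free}
Let $(Q,\bd,\s)$ be any $H$-based QP, and let $Z$ be an irreducible component of $\rep_{\mathbf a}(\cP)$ whose general point satisfies $\codim M=\dim\Ext^1(M,M)$. Then the general point of $Z$ is locally free. In particular, general representations and modules with $\Ext^1(M,M)=0$ are locally free. If $\cP$ is finite-dimensional, it is locally free on both sides.
\end{thm}
\begin{proof}
Fix $k$. Choose a general $M\in Z$, so that $M$ is a smooth point of $Z$, lies on no other component, and the Jordan type of $\ep$ is constant near $M$. The space $\mathcal T$ of first order deformations of $M$ has dimension $\dim\Orb(M)+\dim\Ext^1(M,M)=\dim Z$. Hence $\mathcal T=T_MZ$.

Let $V=V_{\rm loop}\oplus V_{\rm arr}$ be the space of all representations of $Q^+$ of dimension vector $\mathbf a$, split according to loops and arrows of $Q$. Lift $\s$ and discard the cycles of length greater than $2\sum a_i$. This does not change the action of the derivatives on points of $Z$ or on their first order deformations. The polynomial function $\tr\s$ on $V$ has gradient $(\phi_i,\partial_c\s)$ for the trace pairing. Let $\mathsf h$ be its Hessian at $M$. Then $\mathcal T$ consists of the vectors $(\dot\ep_i,\dot c)\in V$ that are $\mathsf h$-orthogonal to $V_{\rm arr}$ and satisfy $\sum_l\ep_i^l\dot\ep_i\ep_i^{d_i-1-l}=0$ for all $i$. In particular, $\mathcal T_0=\mathcal T\cap V_{\rm arr}$ is the radical of $\mathsf h|_{V_{\rm arr}}$.

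Write $M_k=\ep M_k\oplus C\oplus C'$ with $\ep M_k\oplus C=\ker\ep^{d-1}$. Let $\psi$ be the projection onto $C$, regarded as the element of $V_{\rm loop}$ with $\dot\ep_k=\psi$. Then $\psi\ep=0$ and $\ep^{d-1}\psi=0$, so $\sum_l\ep^l\psi\ep^{d-1-l}=0$.

Let $Z_0\subseteq Z$ be the locus where $\ep$ is the same matrix as at $M$. Near $M$, the projection of $Z$ to the conjugacy class of $\ep$ is equivariant, hence a submersion. So $\mathcal T_0\subseteq T_MZ_0$. At each point of $Z_0$, the operator $\phi_k$ is nilpotent and commutes with $\ep$. Therefore $\tr(\psi\phi_k)$, which is its trace on $\ker\ep^{d-1}/\ep M_k$, vanishes on $Z_0$. Differentiating gives $\mathsf h(\psi,\mathcal T_0)=0$.

Since $\mathsf h$ is symmetric, it follows that there is $\dot c\in V_{\rm arr}$ with $\mathsf h(\psi+\dot c,V_{\rm arr})=0$. Thus $\psi+\dot c\in\mathcal T=T_MZ$. But $\tr\ep$ vanishes on $Z$, so $\dim C=\tr\psi=0$. This means that $M_k$ is free.

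The next assertion follows from \eqref{eq:chain}; note that a module without self-extensions has an open orbit. For the last one, apply this to the regular modules of $\cP$ and of $\cP^{\rm op}$, which is the Jacobian algebra of the opposite QP.
\end{proof}

From now on $Q$ is $2$-acyclic. If $M_k$ is free of rank $r$, then
\begin{equation}\label{eq:gk}
g_k=r_\out-\rho(\gamma)-r+v_k.
\end{equation}
Indeed, every extension of $S_k$ by $M$ splits over $H_k$. By Lemma \ref{lem:local} it is then given by an element of the socle of $\ker\gamma$, which has dimension $r_\out-\rho(\gamma)$. The trivial extensions form the image of the socle of $M_k$ under $\beta$, which has dimension $r-\dim\Hom(S_k,M)$.

\begin{defn}
A representation is \textbf{admissible at $k$} if $M_k$, $\ker\beta$ and $\Coker\alpha$ are free $H_k$-modules. Equivalently, $M_k$, $\Img\beta$ and $\ker\alpha$ are free. The same definition applies to $\widetilde\cP$.
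\end{defn}

\begin{pro}\label{pro:adm}
A general representation of weight $g$ is admissible at every vertex $k$, and $\ker\beta$ has rank $[-g_k]_+$.
\end{pro}
\begin{proof}
It is locally free by Theorem \ref{thm:free}. Let $E_k$ be $H_k$ placed at the vertex $k$, so that $\ker\beta=\Hom(E_k,M)$. Over $\cP/\mathfrak m^p$, the module $\Hom(E_k,I_i)$ is free of rank one for $i=k$ and zero otherwise. The presentation in Theorem \ref{thm:pla} has $I_k$ in at most one of its terms. Hence $\ker\beta$ is free of rank $[-g_k]_+$.

The dual $M^*$ is a module for the opposite QP. Dualizing exchanges $r_\In$ and $r_\out$ and preserves $\rho(\gamma)$. By \eqref{eq:gk}, the weight of $(M^*,v)$ is $g+B\,\udim M$. As $B$ is skew-symmetric, $\E(M^*,v)=\E(M,v)$. So $(M^*,v)$ is again general, and the first paragraph shows that $(\Coker\alpha)^*$ is free.
\end{proof}

\section{Mutation of Decorated Representations}\label{sec:mut}
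The formula of \cite{DWZ1,Lin} for the mutated module uses splittings that need not exist over $H_k$. We replace it by the following factorization.

\begin{lem}\label{lem:fact}
Let $f:A\to A'$ be a map of free $H_k$-modules. Consider its factorizations into an injection $A\to C$ and a surjection $C\to A'$, with $C$ free. The \textbf{excess} $\rk C-\rk A-\rk A'+\rho(f)$ is nonnegative. Each nonnegative value occurs, and it determines the factorization up to isomorphism.
\end{lem}
\begin{proof}
We have $C=A\oplus P$ with $P$ free, and the factorization is given by a map $P\to A'$ that surjects onto $\Coker f$. This cokernel is minimally generated by $\rk A'-\rho(f)$ elements, which gives nonnegativity and existence. Two surjections $P\to\Coker f$ differ by an automorphism of $P$. Two lifts of one surjection differ by a map that factors through $f$, and hence by an automorphism of $A\oplus P$ fixing $A$.
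\end{proof}

Let $\cM=(M,v)$ be admissible at $k$, and put $K=\ker\alpha$ and $I=\Img\beta$. These free modules satisfy
\begin{equation}\label{eq:KI}
\Img\gamma\subseteq K\subseteq\ker\kappa,\qquad \Img\kappa\subseteq I\subseteq\ker\gamma.
\end{equation}
The module $M_k$ factors the map $M_\In/K\to I$ induced by $\kappa$. Let $w$ be its excess.

\begin{defn}
Factor the map $M_\out/I\to K$ induced by $-\gamma$ through a free module $\overline M_k$ with excess $v_k$. This gives maps $\bar\alpha,\bar\beta$ with $\ker\bar\alpha=I$ and $\Img\bar\beta=K$. By \eqref{eq:KI} and Lemma \ref{lem:local}, they define with $D$ a $\widetilde\cP$-module $\overline M$. Put $\bar v_k=w$ and $\bar v_i=v_i$ for $i\ne k$. We call $\overline\cM=(\overline M,\bar v)$ the \textbf{mutation} of $\cM$ at $k$.
\end{defn}

By Theorem \ref{thm:lin}, $\overline\cM$ is also a representation of $\mu_k(Q,\bd,\s)$. By Lemma \ref{lem:fact}, the admissible representations on either side are classified by the isomorphism classes of triples $(D,K,I)$ satisfying \eqref{eq:KI}, together with $w$ and $v$. So mutation is a bijection between their isomorphism classes. It respects direct sums, and hence indecomposability.

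Write $r,\bar r,h,\bar h$ for the ranks of $M_k,\overline M_k,\ker\beta,\ker\bar\beta$.

\begin{pro}\label{pro:gE}
The weights of $\cM$ and $\overline\cM$ satisfy $g_k=\bar h-h=-\bar g_k$ and
$$\bar g_j=g_j+d[b_{jk}]_+\bar h-d[-b_{jk}]_+h\qquad(j\ne k).$$
Moreover, $\E(\overline\cM)=\E(\cM)$.
\end{pro}
\begin{proof}
We have $h=r-\rk I$ and $\bar h=\bar r-\rk K=r_\out-\rk I-\rho(\gamma)+v_k$. So $g_k=\bar h-h$ by \eqref{eq:gk}. Symmetrically, $\bar g_k=h-\bar h$.

Let $j\ne k$. Let $\mathcal Z(M)$ be the space of cocycles for extensions of $S_j$ by $M$, that is, of module structures on $M\oplus S_j$ having $M$ as a submodule. Then $g_j=\dim\mathcal Z(M)-\dim M_j+v_j$, and likewise for $\overline M$. Every such cocycle restricts to a cocycle $D'$ for an extension of $S_j$ by $D$.

Suppose first that there are $q\ge0$ arrows $j\to k$ and none in the other direction. Passing to $D'$ adds a summand $H_k^q$ to $M_\In$ and a component $\kappa_1:H_k^q\to M_\out$ to $\kappa$, and leaves $\gamma$ unchanged. By Lemma \ref{lem:local}, a cocycle for $M$ over $D'$ is a map $\alpha_1:H_k^q\to M_k$ with $\beta\alpha_1=\kappa_1$. A cocycle for $\overline M$ over $D'$ exists if and only if $\bar\alpha\kappa_1=0$, and it is then unique. Both exist exactly when $\Img\kappa_1\subseteq I$. Hence $\dim\mathcal Z(M)=\dim\mathcal Z(\overline M)+qdh$. If instead there are $q$ arrows $k\to j$, exchange the roles of $(M,\kappa,I)$ and $(\overline M,-\gamma,K)$ to get $\dim\mathcal Z(\overline M)=\dim\mathcal Z(M)+qd\bar h$. This proves the formula for $\bar g_j$.

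An endomorphism of $M$ restricts to an endomorphism $f$ of $D$ preserving $K$ and $I$. Conversely, every such $f$ extends to $M$. It induces a map on $\Img\alpha$, and on a free complement of $\Img\alpha$ we lift $f\beta$ along the surjection $M_k\to I$. The extensions of $f=0$ form $\Hom_{H_k}(\Coker\alpha,\ker\beta)$. The same holds for $\overline M$. The ranks of $\Coker\alpha$ and $\Coker\bar\alpha$ are $r+\bar r-r_\In-\bar h$ and $r+\bar r-r_\out-h$. Thus
$$\dim\Hom(\overline M,\overline M)-\dim\Hom(M,M)=d\big((r+\bar r)(\bar h-h)-r_\out\bar h+r_\In h\big).$$
By the formulas for the weights, $\bar g\cdot\udim\overline M-g\cdot\udim M$ is the negative of this number.
\end{proof}

The \textbf{tropical mutation} $g'=\mu_kg$ is defined by
\begin{equation}\label{eq:trop}
g'_k=-g_k,\qquad g'_j=g_j+d_k[b_{jk}]_+[g_k]_+-d_k[-b_{jk}]_+[-g_k]_+\quad(j\neq k).
\end{equation}

\begin{thm}\label{thm:general}
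Let $(Z,v)$ be a strongly reduced component of weight $g$. Then $\mu_k(Q,\bd,\s)$ has a strongly reduced component of weight $\mu_kg$, and mutation takes general points of the first to general points of the second. For these points, $h=[-g_k]_+$ and $\bar h=[g_k]_+$.
\end{thm}
\begin{proof}
The values of $h$, $\bar h$ and $\bar g$ follow from Propositions \ref{pro:adm} and \ref{pro:gE}. Choose a dense open subset $Z^\circ\subseteq Z$, stable under base change, on which $M$ is admissible, $\dim Z-\dim\Orb(M)=\E(\cM)$, and all ranks above are constant. Then $\bar{\mathbf a}=\udim\overline M$ and $\bar v$ are constant on $Z^\circ$.

Let $W\subseteq Z^\circ\times\rep_{\bar{\mathbf a}}(\widetilde\cP)$ be the set of pairs $(M,M')$ with $M'\cong\overline M$. It is constructible. Indeed, it is obtained by base change in $M'$ from the pairs with the same $D$ for which $M'_k$ is free, $\ker\alpha=\Img\bar\beta$ and $\Img\beta=\ker\bar\alpha$. Since mutation is a bijection on isomorphism classes, the nonempty fibers of both projections of $W$ are single orbits.

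Take an irreducible component $W_0$ of $W$ dominating $Z$, and let $Z'$ be the closure of its second projection. The base change groups are connected, so $W_0$ is stable under both, and its nonempty fibers are again single orbits. For general $(M,M')\in W_0$ we get
$$\dim Z+\dim\Orb(M')=\dim W_0=\dim Z'+\dim\Orb(M).$$
Hence $\dim Z'-\dim\Orb(M')=\E(\cM)=\E(\overline\cM)$. By \eqref{eq:chain}, $Z'$ is an irreducible component and $(Z',\bar v)$ is strongly reduced. As $W_0$ is irreducible and dominates both $Z$ and $Z'$, general points correspond.
\end{proof}

\section{$F$-polynomials of $H$-based QP Representations}\label{sec:F}
Let $y_i$ and $\zeta_{i,s}$ be indeterminates subject to $\prod_s\zeta_{i,s}=1$. By \eqref{eq:P}, $z_{i,s}$ is the $s$-th elementary symmetric function of the $\zeta_{i,1},\dots,\zeta_{i,d_i}$. Put $u_{i,s}=\zeta_{i,s}y_i$.

We write $\chi$ for the Euler characteristic with compact support. For a morphism of complex varieties, $\chi$ of a fiber is a constructible function on the base, and its integral against $\chi$ is $\chi$ of the source. So an identity between Euler characteristics may be checked fiber by fiber.

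\begin{defn}\label{def:F}
For a module $M$ and $\mathbf e=(e_{i,s})$, let $\Fl_{\mathbf e}(M)$ be the projective variety of submodules $N\subseteq M$ together with flags $0=N_i^0\subseteq\dots\subseteq N_i^{d_i}=N_i$ satisfying
$$\ep_iN_i^s\subseteq N_i^{s-1},\qquad\phi_iN_i^s\subseteq N_i^s,\qquad\dim N_i^s/N_i^{s-1}=e_{i,s}.$$
The \textbf{$F$-polynomial} of $M$ is
$$F_M=\sum_{\mathbf e}\chi(\Fl_{\mathbf e}(M))\prod_{i,s}u_{i,s}^{e_{i,s}}.$$
\end{defn}

\begin{lem}\label{lem:F}
\begin{enumerate}
\item $F_M$ does not depend on the lift of $\s$. It is unchanged by right-equivalences and by passing to the reduced part.
\item $F_M$ is symmetric in $u_{i,1},\dots,u_{i,d_i}$ for each $i$, and so lies in $\Z[\by,\bz]$. If all $d_i\le2$, it is the polynomial of \cite[Definition 11.1]{Lin}.
\item $F_M=1$ at $\by=0$. Every monomial in $\by$ that occurs divides $\by^{\udim M}$, and this monomial has coefficient $1$ if $M$ is locally free.
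\end{enumerate}
\end{lem}
\begin{proof}
We drop the index $i$. (1) By Lemma \ref{lem:phi} it suffices to see that $\ep^lc\,\ep^{d-1-l}$ preserves $N^s$ for $c\in e_i\cP e_i$. If $l<d-s$, then $\ep^{d-1-l}N^s=0$. Otherwise the operator maps $N^s$ into $\ep^lN^d\subseteq N^{d-l}\subseteq N^s$.

(2) Fix all the data except $N^s$, where $0<s<d$. Then $N^s$ corresponds to a $\phi$-stable subspace between the image and the kernel of $\ep$ on $N^{s+1}/N^{s-1}$. Let $q$ be the rank of this map, and let $l_1,l_2,\dots$ be the sizes of the Jordan blocks of $\phi$ on $\ker\ep/\Img\ep$. A single block has one stable subspace of each dimension, and such generating functions multiply under direct sums \cite[Proposition 3.2]{DWZ2}. So a nonempty fiber contributes
$$(u_su_{s+1})^{q}\prod_j\big(u_s^{l_j}+u_s^{l_j-1}u_{s+1}+\dots+u_{s+1}^{l_j}\big),$$
which is symmetric. For $d=2$, the factor of a block of size $l$ is $f_l(z)y^l$, where $f_0=1$, $f_1=z$ and $f_l=zf_{l-1}-f_{l-2}$. This is the weight used in \cite{Lin}.

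(3) If $N=M$ is free at $i$, the inclusions $\ep^{d-s}M_i\subseteq N^s\subseteq\ker\ep^s$ leave exactly one flag. It contributes $(u_1\cdots u_d)^{\rk M_i}=y^{\dim M_i}$. The other statements are clear.
\end{proof}

The mutation rule rests on the following identity. Let $L_0,L_1$ be free $\C[[\varpi]]$-modules of ranks $r_0,r_1$. Let $p:L_0\to L_1$ and $q:L_1\to L_0$ be homomorphisms such that $pq$ and $qp$ are divisible by $\varpi^d$. Let $\Phi$ act as $\varpi^{-d}qp$ on $L_0$ and as $\varpi^{-d}pq$ on $L_1$. Consider the chains of $\Phi$-stable lattices
$$\varpi^dL_1=X^0\subseteq X^1\subseteq\dots\subseteq X^d,\qquad \varpi X^s\subseteq X^{s-1},\qquad pL_0\subseteq X^d,\qquad qX^d\subseteq\varpi^dL_0.$$
Let $G_1(u_1,\dots,u_d)$ be the generating function of the Euler characteristics of the varieties of such chains, with weight $\prod_su_s^{\dim X^s/X^{s-1}}$. Define $G_0$ by exchanging $(L_0,p)$ and $(L_1,q)$.

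\begin{lem}\label{lem:lattice}
We have
$$\prod_{s}(1+u_s)^{-r_1}\,G_1(u_1,\dots,u_d)=\prod_{s}(1+u_s^{-1})^{-r_0}\,G_0(u_d^{-1},\dots,u_1^{-1}).$$
\end{lem}
\begin{proof}
Put $q'=\varpi^{-d}q$. Call a pair of lattices $Y\subset L_0[\varpi^{-1}]$, $X\subset L_1[\varpi^{-1}]$ \textbf{closed} if $pY\subseteq X$ and $q'X\subseteq Y$. Both members of a closed pair are $\Phi$-stable. An \textbf{up step} replaces $X$ by $X'$ with $X\subseteq X'\subseteq\varpi^{-1}X$, and a \textbf{down step} replaces $Y$ by $Y'$ with $\varpi Y\subseteq Y'\subseteq Y$. The size of a step is the dimension of the quotient.

\textbf{Step 1.} Let $Y,X$ be any $\Phi$-stable lattices. We compare the up steps with $(Y,X')$ closed and the down steps with $(Y',X)$ closed. Neither kind exists unless $\varpi pY\subseteq X$ and $q'X\subseteq Y$. If these inclusions hold, $\varpi p$ and $q'$ induce maps
$$\bar p:Y/\varpi Y\to X/\varpi X,\qquad\bar q:X/\varpi X\to Y/\varpi Y.$$
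Both composites are induced by $\varpi\Phi$, so they vanish. The up steps correspond to the subspaces $\varpi X'/\varpi X$ between $\Img\bar p$ and $\ker\bar q$. The down steps correspond to the subspaces $Y'/\varpi Y$ between $\Img\bar q$ and $\ker\bar p$. Their generating functions by size are therefore
$$u^{\rk\bar p}(1+u)^{r_1-\rk\bar p-\rk\bar q}\qquad\text{and}\qquad u^{\rk\bar p}(1+u)^{r_0-\rk\bar p-\rk\bar q}.$$
In every case the first is $(1+u)^{r_1-r_0}$ times the second.

\textbf{Step 2.} For $0\le s\le d$, consider the pairs of chains of $\Phi$-stable lattices consisting of $d-s$ up steps from $\varpi^dL_1$ and $s$ down steps from $L_0$, ending in a closed pair. Record the sizes of the up steps by $u_1,\dots,u_{d-s}$ and those of the down steps by $u_d,\dots,u_{d-s+1}$, in this order. Let $\Gamma_s$ be the resulting generating function. Then $\Gamma_0=G_1$. Forgetting the last up step in $\Gamma_s$, or the last down step in $\Gamma_{s+1}$, gives morphisms to the same variety of pairs of chains. By Step 1,
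$$\Gamma_s=(1+u_{d-s})^{r_1-r_0}\,\Gamma_{s+1}.$$

\textbf{Step 3.} The function $\Gamma_d$ counts the chains $L_0=Y^0\supseteq\dots\supseteq Y^d$ with $qL_1\subseteq Y^d$ and $pY^d\subseteq\varpi^dL_1$. The rescaled chains $(\varpi^{d-s}Y^s)_s$ are exactly those counted by $G_0$, and a step of size $e$ becomes one of size $r_0-e$. Hence $\Gamma_d=(u_1\cdots u_d)^{r_0}G_0(u_d^{-1},\dots,u_1^{-1})$, and the lemma follows.
\end{proof}

The mutation of $(\by,\bz)$ at $k$ is given by
\begin{equation}\label{eq:y}
y'_k=y_k^{-1},\qquad y_i'=y_iy_k^{d_k[b_{ki}]_+}P_k(y_k)^{-b_{ki}}\ \ (i\ne k),\qquad z'_{k,s}=z_{k,d_k-s},
\end{equation}
with the other $z_{i,s}$ unchanged. Thus $\zeta'_{k,s}=\zeta_{k,s}^{-1}$ and $P_k'(y_k')=y_k^{-d_k}P_k(y_k)$.

\begin{thm}\label{thm:F}
Let $(Q,\bd,\s)$ be a $2$-acyclic $H$-based QP, and let $\cM$ be admissible at $k$. Then
$$P_k(y_k)^{-h}F_M(\by,\bz)=P_k'(y_k')^{-\bar h}F_{\overline M}(\by',\bz').$$
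Moreover, setting $y_i=0$ for all $i\ne k$ turns $F_M$ into $P_k(y_k)^h$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:F} we may compute $F_{\overline M}$ with $\widetilde\s$. Forget the flag at $k$. By Lemma \ref{lem:local}, the flag varieties of $M$ and $\overline M$ then map to the same variety, that of subobjects $N\subseteq D$ with flags at the vertices $i\ne k$. Fix a point of it. It determines free submodules $N_\In\subseteq M_\In$ and $N_\out\subseteq M_\out$, of ranks
$$n_\In=\sum_i[b_{ki}]_+\dim N_i,\qquad n_\out=\sum_i[-b_{ki}]_+\dim N_i.$$
The two fibers consist of the flags at $k$ whose last terms satisfy, respectively,
$$\alpha(N_\In)\subseteq N_k\subseteq\beta^{-1}(N_\out),\qquad \bar\alpha(N_\out)\subseteq\overline N_k\subseteq\bar\beta^{-1}(N_\In).$$

Choose $H_k$-linear retractions $\pi:M_k\to\ker\beta$ and $\bar\pi:\overline M_k\to\ker\bar\beta$. They give isomorphisms
$$\iota=(\beta,\pi):M_k\to I\oplus\ker\beta,\qquad\bar\iota=(\bar\beta,\bar\pi):\overline M_k\to K\oplus\ker\bar\beta.$$
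Define maps between the free modules $C_0=N_\In\oplus\ker\bar\beta$ and $C_1=N_\out\oplus\ker\beta$ by
$$p_0(\xi,\bar w)=\iota\alpha(\xi)=(\kappa\xi,\pi\alpha\xi),\qquad q_0(\eta,w)=-\bar\iota\bar\alpha(\eta)=(\gamma\eta,-\bar\pi\bar\alpha\eta).$$
Since $\ker\bar\alpha=I$ and $\ker\alpha=K$, we have
\begin{align*}
\Img p_0=\iota\alpha(N_\In)&\subseteq\iota\beta^{-1}(N_\out)=\ker q_0,\\
\Img q_0=\bar\iota\bar\alpha(N_\out)&\subseteq\bar\iota\bar\beta^{-1}(N_\In)=\ker p_0.
\end{align*}

Lift $C_0,C_1$ to free $\C[[\varpi]]$-modules $L_0,L_1$. Lift $p_0,q_0$ to $p,q$ block by block, using $\hat\kappa$ and $\hat\gamma$ for $\kappa$ and $\gamma$. Then $pq$ and $qp$ are divisible by $\varpi^d$. Let $w\in\beta^{-1}(N_\out)$, and let $(\eta,*)\in L_1$ lift $\iota(w)$. Then $q(\eta,*)=\varpi^d(\varpi^{-d}\hat\gamma\eta,*)$. By \eqref{eq:phi}, $\Phi(\eta,*)$ reduces to $\iota\alpha(\varpi^{-d}\hat\gamma\eta)=\iota\phi_k(w)$. In the same way, $\Phi$ induces $-\phi_k$ on $\bar\beta^{-1}(N_\In)$.

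So the generating functions of the two fibers are $G_1$ and $G_0$, with $r_1=n_\out+h$ and $r_0=n_\In+\bar h$. Write $P=P_k(y_k)$ and $P'=P'_k(y'_k)$. Lemma \ref{lem:lattice} gives
$$P^{-h}G_1(u_{k,1},\dots,u_{k,d})=P'^{-\bar h}\,P^{n_\out}P'^{-n_\In}\,G_0(u_{k,d}^{-1},\dots,u_{k,1}^{-1}).$$
By \eqref{eq:y}, $P^{n_\out}P'^{-n_\In}=\prod_{i\ne k}(y_i'/y_i)^{\dim N_i}$. Multiply by $\prod_{i\ne k,\,s}u_{i,s}^{e_{i,s}}$ and integrate over the base. As $F_{\overline M}$ is symmetric in the variables at $k$, this is the required identity.

For the last statement only $N=0$ contributes. The fiber consists of flags in $\ker\beta$, where $\phi_k=0$ by \eqref{eq:phi}. Apply Lemma \ref{lem:lattice} with $L_0=0$ and $r_1=h$.
\end{proof}

\section{Application to Generalized Cluster Algebras}\label{sec:app}
\subsection{Generalized cluster algebras}
Let $R$ be an integral domain and $m\ge n$. A \textbf{seed} consists of algebraically independent elements $\bx=(x_1,\dots,x_m)$ over $R$, an $m\times n$ integer matrix $\widetilde B$ with skew-symmetric top square $B$, and elements $z_{i,s}\in R$ as in \eqref{eq:P}. Put $\hat y_k=\prod_{j=1}^mx_j^{b_{jk}}$. We assume $P_k(1)\ne0$ whenever the $k$-th column of $\widetilde B$ is zero. The \textbf{mutation} at $k\le n$ changes $\widetilde B$ by \eqref{eq:B}, changes $\bz$ by \eqref{eq:y}, and replaces $x_k$ by
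\begin{equation}\label{eq:x}
x_k'=x_k^{-1}\prod_{j=1}^mx_j^{d_k[-b_{jk}]_+}P_k(\hat y_k).
\end{equation}
The elements $\hat y_i$ then mutate by \eqref{eq:y}. The setting of \cite{CS,Lin} is the reciprocal case $z_{i,s}=z_{i,d_i-s}$.

Index the seeds by the vertices $t$ of the $n$-regular tree, with initial vertex $t_0$, and put $\mathcal L_t=R[\bx_t^{\pm1}]$. The \textbf{upper generalized cluster algebra} is $\cA=\bigcap_t\mathcal L_t$. A \textbf{cluster monomial} is an element $\bx_t^g$ with $g\in\N^n\times\Z^{m-n}$.

We recall from \cite{Nak,NR} the $\mathbf g$-vectors $\mathbf g_{l;t}$, the $\mathbf c$-vectors $\mathbf c_{j;t}$ and the $F$-polynomials $F_{l;t}\in\Z[\by,\bz]$, which have constant term $1$. They satisfy
\begin{equation}\label{eq:sep}
x_{l;t}=\bx^{\mathbf g_{l;t}}F_{l;t}(\hat\by,\bz),\qquad \hat y_{j;t}=\hat\by^{\mathbf c_{j;t}}\prod_iF_{i;t}(\hat\by,\bz)^{b_{ij}^t},\qquad \mathbf g_{l;t}\cdot\mathbf c_{j;t}=\delta_{lj}.
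\end{equation}
The first formula is for principal coefficients, the second holds for any $\widetilde B$, and the third uses that $B$ is skew-symmetric.

We call $(B,\bd)$ \textbf{injective-reachable} if, for some $t$, the vectors $\mathbf g_{l;t}$ are the negatives of the standard basis vectors, in some order. By \eqref{eq:sep} the same then holds for the $\mathbf c_{j;t}$. Equivalently, the ordinary exchange matrix $B\operatorname{diag}(\bd)$ has a reddening sequence. This is the case, for example, when $B$ is acyclic.

\subsection{Generic character}
Fix any nondegenerate potential on the quiver of $B$. Mutation attaches to each $t$ an $H$-based QP, up to right-equivalence. Let $\mathbb G_t$ be the set of $g\in\Z^m$ whose first $n$ coordinates form the weight of a strongly reduced component of this QP. The function $M\mapsto F_M$ is constructible, so it has a generic value $F_{g;t}$ on that component.

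\begin{defn}
The \textbf{generic character} is $C_t(g)=\bx_t^gF_{g;t}(\hat\by_t,\bz_t)$ for $g\in\mathbb G_t$. We write $C=C_{t_0}$.
\end{defn}

\begin{thm}\label{thm:char}
Let $t'$ be obtained from $t$ by mutation at $k$, and extend \eqref{eq:trop} to all $j\le m$. Then $\mu_k:\mathbb G_t\to\mathbb G_{t'}$ is a bijection and $C_{t'}(\mu_kg)=C_t(g)$. The elements $C(g)$ lie in $\cA$ and include all cluster monomials. They are linearly independent over $R$ if $\widetilde Be\neq0$ for all nonzero $e\in\N^n$.
\end{thm}
\begin{proof}
The tropical mutations at $t$ and $t'$ are mutually inverse. So the bijection follows from Theorems \ref{thm:lin} and \ref{thm:general}. From \eqref{eq:x} we get, in each of the cases $g_k\le0$ and $g_k\ge0$,
\begin{equation}\label{eq:mono}
\bx_t^gP_k(\hat y_{k;t})^{[-g_k]_+}=\bx_{t'}^{\mu_kg}P_k'(\hat y_{k;t'})^{[g_k]_+}.
\end{equation}
Multiplying by the identity of Theorem \ref{thm:F} gives $C_t(g)=C_{t'}(\mu_kg)$. By iteration, $C(g)$ lies in every $\mathcal L_t$. The representation $(0,v)$ is general of weight $v$, so each cluster monomial $\bx_t^g$ equals $C_t(g)$.

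Under the last hypothesis, Gordan's theorem provides a linear form $\ell$ on $\Z^m$ that is positive on the columns of $\widetilde B$. Then $\bx^g$ is the unique term of lowest $\ell$-degree in $C(g)$, which implies independence.
\end{proof}

\begin{thm}\label{thm:gF}
For all $l$ and $t$ there is an indecomposable locally free decorated representation $\cM=(M,v)$ of the initial QP with $\E(\cM)=0$, whose weight is $\mathbf g_{l;t}$ and for which $F_M=F_{l;t}$.
\end{thm}
\begin{proof}
Start at $t$ with the zero module decorated by the $l$-th basis vector, and mutate back to $t_0$. By Proposition \ref{pro:gE} and Theorem \ref{thm:general}, each step gives a strongly reduced component with $\E=0$, hence with a dense orbit. Let $\cM$ represent the dense orbit at $t_0$. It is locally free, and it is indecomposable because mutation preserves this property.

Take principal coefficients and $R=\Z[\bz]$. By Theorem \ref{thm:char}, $x_{l;t}=\bx^gF_M(\hat\by,\bz)$ for some $g\in\Z^{2n}$ extending the weight of $\cM$. The $\hat y_i$ are algebraically independent. Comparing with \eqref{eq:sep}, we find $e\in\Z^n$ with $\bx^g=\bx^{\mathbf g_{l;t}}\hat\by^e$ and $F_{l;t}=\by^eF_M$. Neither polynomial is divisible by any $y_i$, so $e=0$.
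\end{proof}

\subsection{The generic basis}
The next proof follows the plan of \cite[Theorem 4.3.1]{Qin}.

\begin{thm}\label{thm:basis}
Suppose that $(B,\bd)$ is injective-reachable. Then $\cP$ is finite-dimensional and $\mathbb G_t=\Z^m$ for all $t$. If moreover $\widetilde B$ has rank $n$, then $\{C(g)\}_{g\in\Z^m}$ is an $R$-basis of $\cA$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:gF}, minus the $i$-th basis vector is the weight of a strongly reduced component. By Theorem \ref{thm:pla}, its general module is the injective $I_i$ over $\cP/\mathfrak m^p$ for every large $p$. So $\dim\cP/\mathfrak m^p$ is bounded, and $\cP$ is finite-dimensional. Theorems \ref{thm:pla} and \ref{thm:char} give $\mathbb G_t=\Z^m$.

Now let $\widetilde B$ have rank $n$. Every $\widetilde B_t$ then has rank $n$, because $\widetilde B_t\operatorname{diag}(\bd)$ obeys ordinary matrix mutation \cite[Lemma 3.2]{BFZ}. Independence holds by Theorem \ref{thm:char}, and it remains to prove spanning.

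\textbf{Step 1.} Write $g\preceq_tg'$ if $g'-g\in\widetilde B_t\N^n$. This partial order has finite intervals, and the matrix expressing the $C_t(g)$ in monomials is unitriangular for it. Its inverse defines $R$-linear maps $\lambda_g^t:\mathcal L_t\to R$ such that:
\begin{itemize}
\item[(i)] $\lambda^t_g(C_t(g'))=\delta_{g,g'}$;
\item[(ii)] if $\lambda^t_g(\omega)\ne0$, then $g_0\preceq_tg$ for some exponent $g_0$ of $\omega$;
\item[(iii)] if $g$ is a minimal exponent of $\omega$, then $\lambda_g^t(\omega)$ is its coefficient.
\end{itemize}

\textbf{Step 2.} Let $t,t'$ be related by mutation at $k$, and let $\omega\in\mathcal L_t\cap\mathcal L_{t'}$. We claim that $\lambda_g^t(\omega)=\lambda^{t'}_{\mu_kg}(\omega)$ for all $g$.

Choose an integral grading of the monomials in $\bx_t$ such that $\hat y_{k;t}$ has degree $0$ and the other $\hat y_{i;t}$ have positive degree. By \eqref{eq:x}, $\mathcal L_{t'}$ is graded compatibly. By \eqref{eq:y}, the $\hat y_{i;t'}$ have the same degrees as the $\hat y_{i;t}$. By \eqref{eq:mono}, $\bx_t^g$ and $\bx_{t'}^{\mu_kg}$ have the same degree.

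A Laurent polynomial in $\bx_t$ lies in $\mathcal L_{t'}$ if and only if, for each $j>0$, its coefficient of $x_{k;t}^{-j}$ is divisible by $P_k(\hat y_{k;t})^j$. So the homogeneous elements $\bx_t^gP_k(\hat y_{k;t})^{[-g_k]_+}$ form a basis of $\mathcal L_t\cap\mathcal L_{t'}$. By Theorem \ref{thm:F} and Proposition \ref{pro:adm}, they are the lowest homogeneous components of the $C_t(g)$.

Hence, given $g$, we can subtract from $\omega$ a finite combination of generic characters so that the remainder has only components of degree greater than $\deg\bx_t^g$. By (ii), both functionals vanish on the remainder. By (i), they agree on the finite combination. This proves the claim.

\textbf{Step 3.} Let $0\neq\omega\in\cA$, and let $t$ be as in the definition of injective-reachability. Choose a linear form $\ell$ that is positive on the columns of $\widetilde B$. Let $\nu$ be the valuation of the ambient field that sends an element of $\mathcal L_{t_0}$ to its lowest $\ell$-degree. Since $F_{i;t}=1$ at $\by=0$, formula \eqref{eq:sep} gives $\nu(\hat y_{j;t})<0$ for all $j$.

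Suppose that $\lambda^{t_0}_g(\omega)\ne0$, and let $g'$ be the image of $g$ at $t$. By (ii), $\nu(C(g))=\ell(g)\ge\nu(\omega)$. By Lemma \ref{lem:F}(3), the top monomial of $F_{g';t}(\hat\by_t,\bz_t)$ has smaller valuation than all the others, so this polynomial has valuation at most $0$. Therefore
$$\nu(\bx_t^{g'})\ge\nu(C_t(g'))\ge\nu(\omega).$$
On the other hand, Step 2 and (ii) give $\bx_t^{g'}=\bx_t^{g_0}\hat\by_t^e$, where $e\in\N^n$ and $g_0$ is one of the finitely many exponents of $\omega$ at $t$. The inequality bounds $e$. So only finitely many $\lambda_g^{t_0}(\omega)$ are nonzero, and (iii) shows that $\omega-\sum_g\lambda_g^{t_0}(\omega)C(g)=0$.
\end{proof}

\begin{rmk}\label{rmk:markov}
\upshape Spanning can fail without reachability, even with principal coefficients. Take the Markov quiver, $\bd=(1,1,1)$, and the nondegenerate potential $c_1b_1a_1+c_2b_2a_2$ of \cite[Example 8.6]{DWZ1}. The relations $b_ja_j=c_jb_j=a_jc_j=0$ show that the ranks of the six arrows on a module $M$ add up to at most $\dim M$. By \eqref{eq:gk}, every weight satisfies $g_1+g_2+g_3\ge0$. So all generic characters are homogeneous of nonnegative degree in $x_1,x_2,x_3$. But this quiver also has a nondegenerate potential with finite-dimensional Jacobian algebra \cite{LF,Lad}. Its generic character of weight $(-1,0,0)$ is a nonzero element of $\cA$ of degree $-1$.
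\end{rmk}

\subsection{Independence without a rank assumption}
Our last theorem, and no other, uses the following result on ordinary cluster algebras. It combines \cite{GHKK} with \cite[Theorem 3.10]{CMMM}; see also \cite[Theorem D]{Fei}.

\begin{thm}\label{thm:theta}
Let $B'$ be a skew-symmetric $N\times N$ matrix with a reddening sequence. There are integer polynomials $\Theta_g$, $g\in\Z^N$, with the following property. For every ordinary seed of geometric type with exchange matrix $B'$ and coefficient group $\mathbb P$, the elements $\bx^g\Theta_g(\hat\by)$ are linearly independent over $\Z\mathbb P$. They form a basis of the upper cluster algebra if the extended exchange matrix has rank $N$.
\end{thm}

\begin{thm}\label{thm:norank}
Let $(B,\bd)$ be injective-reachable, and let $R=\Z[\bz]$, where the $z_{i,s}$ are indeterminates, with or without the reciprocity relations. Then for every $\widetilde B$ the elements $C(g)$, $g\in\Z^m$, are linearly independent over $R$.
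\end{thm}
\begin{proof}
Let $\mathbb P$ be the free abelian group generated by the $y_i$ and $\zeta_{i,s}$ with $\prod_s\zeta_{i,s}=1$. Let $\cA_{\rm pr}$ be the upper generalized cluster algebra over $\Z[\zeta^{\pm1}]$ with principal coefficients $y_i$. By Theorem \ref{thm:basis}, its generic characters $C_{\rm pr}(g)$, $g\in\Z^n$, form a $\Z\mathbb P$-basis.

Let $\mathcal U$ be the ordinary upper cluster algebra over $\Z\mathbb P$ with cluster $(x_{i,s})$, exchange matrix $b'_{(i,s),(j,s')}=b_{ij}$, and coefficients $\zeta_{i,s}y_i$. These coefficients are multiplicatively independent, so the extended matrix has full rank. Put $x_i=\prod_sx_{i,s}$; then $\hat y_{i,s}=\zeta_{i,s}\hat y_i$. The mutations at $(k,1),\dots,(k,d_k)$ commute, and up to factors in $\mathbb P$ they give
$$x'_{k,s}=x_{k,s}^{-1}\prod_{j\le n}x_j^{[-b_{jk}]_+}(1+\zeta_{k,s}\hat y_k).$$
Comparing with \eqref{eq:B}, \eqref{eq:y} and \eqref{eq:x}, we see that the new ordinary seed is related in the same way to the mutated generalized seed, up to factors in $\mathbb P$ in the cluster variables. So we have such an ordinary seed at every $t$.

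Take $t$ as in Step 3 above, and a monomial valuation that vanishes on the $\zeta_{i,s}$ and is positive on the $\hat y_i$. It is negative on every $\hat y_{j,s;t}=\zeta_{j,s}^{\pm1}\hat y_{j;t}$. By the separation formula and sign-coherence, all $\mathbf c$-vectors of the ordinary seed at $t$ are nonpositive. Thus $B'$ has a reddening sequence.

Grade $\mathcal U$ by $\bigoplus_i\Z^{d_i}/\Z(1,\dots,1)$, giving $x_{i,s}$ the class of its basis vector. This is possible because all $\hat y_{i,s}$ have degree $0$. We have $\deg x'_{k,s}=-\deg x_{k,s}$. So the degree zero part of the ordinary Laurent ring at $t$ is $\mathcal L_t$, and $\mathcal U_0\subseteq\cA_{\rm pr}$. Conversely, let $\omega\in\cA_{\rm pr}$. For $j>0$, its coefficient of $x_k^{-j}$ is divisible by $P_k(\hat y_k)^j$, hence by each $(1+\hat y_{k,s})^j$. So $\omega$ is Laurent in the initial ordinary cluster and in all adjacent ones. By \cite[Corollary 1.9]{BFZ}, $\omega\in\mathcal U$. Therefore $\cA_{\rm pr}=\mathcal U_0$ is a direct summand of the $\Z\mathbb P$-module $\mathcal U$.

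By Theorem \ref{thm:theta}, for any homomorphism $\mathbb P\to\mathbb P'$ of free abelian groups of finite rank, $\mathcal U\otimes_{\Z\mathbb P}\Z\mathbb P'$ embeds in $\Z\mathbb P'[x_{i,s}^{\pm1}]$. Hence the images of the $C_{\rm pr}(g)$ are linearly independent over $\Z\mathbb P'$. Send $y_i$ to $\prod_{j>n}x_j^{b_{ji}}$. In the reciprocal case, also impose $\zeta_{i,s}\zeta_{i,d_i+1-s}=1$, with the middle $\zeta_{i,s}$ equal to $1$ for odd $d_i$. In both cases $R[x_{n+1}^{\pm1},\dots,x_m^{\pm1}]$ embeds in $\Z\mathbb P'$, and $C_{\rm pr}(g)$ is sent to $C(g,0)$. The other $C(g)$ are the multiples of these by frozen Laurent monomials, so the theorem follows.
\end{proof}

\end{document}
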